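# Bit-exact preservation of ML algorithms in high-energy physics with shallow integer ONNX graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Re-use of a high-energy physics (HEP) analysis increasingly depends on re-running its machine-learning (ML) models long after their original software has gone. Current conversions to the ONNX format are checked on sample events and leave the rounding of the result to the runtime. We give a conversion of boosted decision trees that provably returns the original raw score, bit for bit, for every input and on any runtime with correct integer operators. All rounding errors of the original serial sum over $T$ trees are reproduced in $\lceil\log_2T\rceil$ parallel rounds, with near-linear work in the worst case. The method extends to dense ReLU networks with any prescribed order of summation.

## 1 Introduction

Boosted decision trees (BDTs) and neural networks now define the signal regions of many LHC searches, so preserving a search means preserving its models. The petrifyML package of Buckley, Corpe, Habedank and Procter [1] converts HEP-specific model formats to native code or to ONNX [2]. Its native code becomes impractically long for large forests, such as the 125,000-tree ATLAS forests discussed there, and these are mapped to the ONNX `TreeEnsemble` operator instead.

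The ONNX route has the weaker guarantee. Reference [1] measures relative deviations below $10^{-6}$ for its converted networks, does not benchmark inference for the large forests, and warns that results may change as runtimes evolve. One cause of such change is that floating-point addition is not associative. A forest evaluated by a loop is rounded after every tree, whereas `TreeEnsemble` prescribes no order of summation. Replaying the loop restores the original result, at the price of $T$ dependent steps.

This note shows that exactness does not require this serial chain. Our main result, Theorem 2, is an integer-only graph that agrees with the original forest on all inputs and performs the sum in $\lceil\log_2T\rceil$ rounds. For $T=125{,}000$ this is 17 rounds.

The closest earlier method is that of Kapre and DeHon [3], who recover the serial sum by repeatedly correcting a parallel estimate. Their number of iterations depends on the data, and we know of no polylogarithmic worst-case bound for it. A fixed-format accumulator can also be parallelised as a finite automaton [4], but for single precision this means tables over about $2^{32}$ states. Li et al. [5] give constant-depth circuits for stepwise-rounded sums in two cases: fixed formats, with constants that depend on the number of states, and formats with no exponent. To our knowledge, ours is the first method with worst-case polylogarithmic depth, near-linear work, and polynomial dependence on the precision.

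Other work has different aims. Order-independent summation [6–8] and the integer forests of InTreeger [9] give a stable answer, which is generally not the original one. Replay systems [10, 11] obtain the original answer by following the original order of operations.

We provide a construction and proofs. It has not been implemented, and no timings are reported.

## 2 Assumptions and dependencies

The source forest has $T\ge2$ trees, $N$ nodes and depth at most $D$. We assume the following.

- **Splits.** Each split compares one floating-point feature with a threshold and has a prescribed branch for NaN.
- **Sum.** If an event reaches leaf value $a_i$ in tree $i$, its *raw score* is $s_T$, where
$$s_i=\mathrm{RN}(s_{i-1}+a_i),\qquad i=1,\dots,T.\tag{1}$$
Here RN is IEEE 754 rounding to nearest, ties to even, with $p$ significant bits and gradual underflow. Single precision has $p=24$ and double precision has $p=53$. The constant $s_0$ is not $-0$. It and the leaves are numbers of this format, with any tree weights already multiplied in as the source does.
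- **Size.** We have $T\le2^{p-1}$, which allows over eight million trees in single precision. With $S=|s_0|+\sum_i\max|a_i|>0$, where each maximum is over the leaves of tree $i$, the value $2S$ does not exceed the largest finite float.

The precision and the order of the trees must be taken from the source implementation. A multi-class forest has one sum per class. A final library function such as a sigmoid is outside the guarantee, although it receives exactly the original argument.

The only dependency is a set of *array steps* on integer arrays: elementwise arithmetic (including shifts and bit length), comparison and selection, ranges and concatenation, gather, scatter to distinct positions, prefix sum, and stable sort. Each has a unique correct result. ONNX provides them through its arithmetic operators together with `Where`, `Range`, `Concat`, `Gather`, `ScatterElements`, `CumSum` and `TopK`.

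*Work* counts operations on integers of a word length $w$, which is bounded in Section 4.5. Bit length is found by bisection, and words longer than 64 bits are split into limbs. An array step therefore becomes a group of ONNX nodes whose size depends only on $w$. Inputs and outputs are passed as IEEE bit patterns.

## 3 Converting BDTs to native integer code

We first remove floating-point operations by standard means. This gives a serial reference implementation and fixes the notation.

### 3.1 Splits

As in FlInt [12], floats can be compared through their bit patterns. Give a float with sign bit $\sigma$ and remaining bits $m$ the key $(-1)^\sigma m$. This preserves order and identifies the two zeros, and NaNs are recognised by $m$ exceeding its value at infinity. Each split becomes a comparison of the key with a stored integer.

Store the nodes in arrays and let each leaf point to itself. Then $D$ rounds of gathering and comparing find all $T$ leaves, as in the tensor traversal of Reference [13].

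### 3.2 Sums

Choose as unit the largest power of two of which $s_0$ and all leaves are integer multiples. From now on all values, including $S$, are integers in this unit.

For a power of two $q\ge1$, let $R_q$ round to the nearest multiple of $q$, with ties going to the multiple of $2q$. Let $\ell(y)$ be the bit length of $|y|$. Then
$$\mathrm{RN}(y)=R_{q(y)}(y),\qquad q(y)=2^{\max(0,\ \ell(y)-p)}.\tag{2}$$
A *float* is an integer $y$ divisible by $q(y)$. We use three immediate consequences.

- **(F1)** $|y|<2^pq(y)$, and $|y|\ge2^{p-1}q(y)$ if $q(y)>1$. Hence $|\mathrm{RN}(y)-y|\le2^{-p}|y|$.
- **(F2)** A float of magnitude at least $2^{p-1}q$ is a multiple of $q$.
- **(F3)** If $s$ is a float, then $|\mathrm{RN}(s+a)-(s+a)|\le|a|$.

Equations (1) and (2) form a short integer loop in C++ or Python, as in software floating point [14].

## 4 Converting BDTs to ONNX

### 4.1 Background

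One might hope to repair `TreeEnsemble` by storing corrected or wider values in the leaves. Call a conversion *order-free* if it keeps the trees, labels their leaves with elements of a set $A$, combines the selected labels by an associative and commutative operation, and decodes the score from the result alone. This includes exact sums with several outputs and arbitrary post-processing.

**Proposition 1.** *For every $T=4d\le2^{p-1}$ there is a forest of depth one for which any bit-exact order-free conversion has $|A|\ge2^{T/4}$. For one event, the exact sum of its leaves and $s_0$ deviates from the raw score by a relative amount $T/2^{p+1}$.*

*Proof.* Take $s_0=2^p$ and features $u_j,v_j\in\{0,1\}$ for $j=1,\dots,d$. The $j$th group of four trees returns $2u_j,\ v_j,\ -2u_j,\ 1$, in that order. Between $2^p$ and $2^{p+1}$, RN equals $R_2$. Starting from a multiple $m$ of 4, the running sum is as follows.

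| Features | After tree 1 | After tree 2 | After tree 3 | After tree 4 |
|---|---|---|---|---|
| $u_j=0$ | $m$ | $m$ | $m$ | $m$ |
| $u_j=1,\ v_j=0$ | $m+2$ | $m+2$ | $m$ | $m$ |
| $u_j=v_j=1$ | $m+2$ | $m+4$ | $m+2$ | $m+4$ |

The sum stays in that range, and $s_T=2^p+4\sum_ju_jv_j$.

We now use the usual communication argument for the inner product. Let $U(u)\in A$ combine the labels of the trees that read $u$. If $U(u)=U(u')$, the scores agree for every $v$, and taking unit vectors for $v$ gives $u=u'$. So $|A|\ge2^d$.

Finally, if all $u_j=0$ and all $v_j=1$, the raw score is $2^p$ and the exact sum is $2^p+2d$. ∎

For 125,000 trees in single precision, the accumulator would need 31,250 bits, and the deviation is $3.7\times10^{-3}$. This forest is constructed, and says nothing about the deviation for any published one. It does show that a general converter with a short accumulator must respect the order of the trees.

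**Theorem 2.** *Every forest satisfying the assumptions of Section 2 can be converted, in $O(N)$ integer operations, to a graph of $O(D+\log T)$ array steps that returns the bit pattern of the original raw score for every event. The sum takes $\lceil\log_2T\rceil$ rounds. The work per event is*
$$O\big(TD+T+C\log T\,\log(C+2)\big),$$
*where the event-dependent count $C$, defined in Section 4.5, satisfies $C\le2(p+2)T$.*

We regard each block of consecutive trees as a map from the sum entering it to the sum leaving it, and compose these maps in a balanced tree. This strategy is classical [4], and has been applied to saturating integer addition [15]. The task is to find a short description of the maps for floating-point addition.

### 4.2 Staircases

For a non-decreasing map $F:\mathbb Z\to\mathbb Z$ that is unbounded in both directions, put $F^-(y)=\min\{s:F(s)\ge y\}$. Then
$$F(s)\ge y\iff s\ge F^-(y),\qquad (G\circ F)^-=F^-\circ G^-.\tag{3}$$

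For a power of two $q$, a *$q$-staircase* is a non-decreasing map $\varphi:\mathbb Z\to\mathbb Z$ that satisfies $\varphi(s+2q)=\varphi(s)+2q$ and takes values in a single residue class $\beta+q\mathbb Z$. Its *record* is $(q,\beta,t_0,t_1)$, where $t_0=\varphi^-(\beta)$ and $t_1=\varphi^-(\beta+q)$.

The map $s\mapsto R_q(s+a)$ is a $q$-staircase with record
$$\big(q,\ 0,\ -\lfloor q/2\rfloor-a,\ \lfloor q/2\rfloor+1-a\big).\tag{4}$$
The period is $2q$ because of the rule for ties.

**Lemma 3.** *The composite of a $q$-staircase and an $r$-staircase is a $\max(q,r)$-staircase. Given records, evaluating $\varphi$, evaluating $\varphi^-$ and composing each take $O(1)$ operations.*

*Proof.* Consider $\psi\circ\varphi$, where $\varphi$ is a $q$-staircase and $\psi$ is an $r$-staircase. It is non-decreasing.

If $r\ge q$, both maps commute with translation by $2r$, and the values of $\psi$ lie in one class modulo $r$. If $r<q$, then $2r$ divides $q$, so $\psi$ commutes with translation by $q$. The composite then commutes with translation by $2q$ and takes values in $\psi(\beta)+q\mathbb Z$. This proves the first claim.

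Put $m=\lceil(y-\beta)/q\rceil$. Then $\varphi(s)\ge y$ exactly when $\varphi(s)\ge\beta+mq$, so periodicity gives
$$\varphi^-(y)=t_{m\bmod2}+2q\lfloor m/2\rfloor.\tag{5}$$
Also $\varphi(s)=\beta+mq$ for the largest $m$ with $s\ge\varphi^-(\beta+mq)$. Treating even and odd $m$ separately gives
$$\varphi(s)=\beta+q\max\left(2\left\lfloor\frac{s-t_0}{2q}\right\rfloor,\ 2\left\lfloor\frac{s-t_1}{2q}\right\rfloor+1\right).\tag{6}$$
By (3), a record of the composite is
$$q'=\max(q,r),\qquad\beta'=\psi(\varphi(0)),\qquad t'_j=\varphi^-\big(\psi^-(\beta'+jq')\big)\quad(j=0,1).\tag{7}$$
∎

Thus four integers describe any number of additions, once the spacing $q$ of each rounding is known. The spacings depend on the unknown incoming sum, so we must allow for several possibilities. Monotonicity keeps their number small.

### 4.3 Tables

A *table* for a non-decreasing map $F$ consists of *cuts* $\theta_1\le\dots\le\theta_m$ and staircases $\varphi_0,\dots,\varphi_m$ such that
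$$F(s)=\varphi_r(s),\qquad r=\#\{j:\theta_j\le s\}.$$
Repeated cuts are allowed. We set $\theta_0=-\infty$ and $\theta_{m+1}=+\infty$.

**Lemma 4.** *If $F$ and $G$ have tables with $m$ and $n$ cuts, then $G\circ F$ has a table with $m+n$ cuts. Any $B$ pairs of tables, with $C$ cuts in total, can be composed simultaneously in $O(1)$ array steps and $O(B+C\log(C+2))$ work.*

*Proof.* Let $G$ have cuts $\tau_k$ and staircases $\psi_k$. We first pull each cut $\tau$ of $G$ back through $F$. With $r=\#\{j:F(\theta_j)<\tau\}$, we claim that
$$F^-(\tau)=\min\big(\varphi_r^-(\tau),\ \theta_{r+1}\big).\tag{8}$$
By monotonicity, $F(s)<\tau$ for $s\le\theta_r$ and $F(s)\ge\tau$ for $s\ge\theta_{r+1}$. Hence $\theta_r<\theta_{r+1}$, and $F=\varphi_r$ on $[\theta_r,\theta_{r+1})$. If $r\ge1$, then $\varphi_r(\theta_r)<\tau$, so $\varphi_r^-(\tau)>\theta_r$. Equation (8) follows.

Sort the $\theta_j$ and the $F^-(\tau_k)$ into one list. To each initial segment of this list, containing $r$ entries of the first kind and $k$ of the second, attach the staircase $\psi_k\circ\varphi_r$.

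For any $s$, the entries not exceeding $s$ form such a segment. For that segment $F(s)=\varphi_r(s)$, and by (3), $k$ is the number of cuts of $G$ not exceeding $F(s)$. Therefore $G(F(s))=\psi_k(\varphi_r(s))$, as required.

The procedure ranks one list within another three times: to evaluate the $F(\theta_j)$, to find $r$ in (8), and to merge. Each ranking is done for all pairs at once. We concatenate the lists, sort at most $2C$ entries stably by value and then by pair number, and take a prefix sum of the flags that mark one list. The order of concatenation selects strict or weak comparison. All remaining operations are indexing and $B+C$ independent uses of Lemma 3. ∎

### 4.4 One table per tree

RN changes spacing throughout the exponent range. The next lemma shows that at most $p+3$ spacings matter for a given leaf. For a float $a$, define
$$q_{\rm lo}=\max(1,q(a)/2),\qquad q_{\rm hi}=2^{\ell(a)+1},\qquad\kappa_a(y)=\min\big(q_{\rm hi},\max(q_{\rm lo},q(y))\big).$$

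**Lemma 5.** *If $s$ and $a$ are floats and $y=s+a$, then $\mathrm{RN}(y)=R_{\kappa_a(y)}(y)$. The function $\kappa_a$ changes value at most $2(p+2)$ times on $\mathbb Z$.*

*Proof.* Nothing needs proving when $q_{\rm lo}\le q(y)\le q_{\rm hi}$.

Suppose $q(y)<q_{\rm lo}$. Then $q(a)=2q_{\rm lo}$, and (F1) gives $|y|<2^{p-1}q_{\rm lo}$ and $|a|\ge2^pq_{\rm lo}$. So $|s|>2^{p-1}q_{\rm lo}$. By (F2), both $s$ and $a$ are multiples of $q_{\rm lo}$, and both roundings leave $y$ unchanged.

Suppose $q(y)>q_{\rm hi}$. Then $|y|\ge2^pq_{\rm hi}$ by (F1). By (F3), $\mathrm{RN}(y)$ lies within $|a|<q_{\rm hi}/2$ of $y$. By (F2) it is therefore a multiple of $q_{\rm hi}$, and the only multiple that close to $y$ is $R_{q_{\rm hi}}(y)$.

Finally, $q_{\rm hi}/q_{\rm lo}\le2^{p+2}$, so there are at most $p+2$ changes on each side of zero. ∎

We can also discard spacings that the sum cannot reach for the event at hand. Define the exact partial sums and a running error bound of the standard kind [16]:
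$$x_i=s_0+\sum_{j=1}^ia_j,\qquad\Delta_i=\min\Big(S,\ \sum_{j=1}^{i-1}\big\lceil|x_j|/2^{p-1}\big\rceil\Big).\tag{9}$$

**Lemma 6.** *The argument $y_i=s_{i-1}+a_i$ of the $i$th rounding lies in the window $W_i=[x_i-\Delta_i,\ x_i+\Delta_i]\subseteq[-2S,2S]$.*

*Proof.* Put $e_i=s_i-x_i$, so that $e_0=0$, $y_i=x_i+e_{i-1}$ and $e_i-e_{i-1}=\mathrm{RN}(y_i)-y_i$. By (F3), $|e_i|\le S$. By (F1),
$$|e_i|\le(1+2^{-p})|e_{i-1}|+2^{-p}|x_i|.$$
Since $(1+2^{-p})^T\le\exp(1/2)<2$, this gives $|e_{i-1}|\le2^{1-p}\sum_{j<i}|x_j|$. Hence $|e_{i-1}|\le\Delta_i$. The inclusion follows from $|x_i|\le S$. ∎

In particular, the original sum never overflows.

Among the maximal intervals on which $\kappa_{a_i}$ is constant, keep those that meet $W_i$. Extend the first to $-\infty$ and the last to $+\infty$. Call the resulting function $\tilde\kappa_i$, let $c_i$ be its number of changes, and define
$$f_i(s)=R_{\tilde\kappa_i(s+a_i)}(s+a_i).$$

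**Lemma 7.** *The map $f_i$ is non-decreasing, has a table with $c_i\le2(p+2)$ cuts, and satisfies $f_i(s_{i-1})=s_i$.*

*Proof.* On each interval, $f_i$ is a staircase with record (4). Suppose the spacing changes between $q$ and $2q$, in either direction, on passing from $y-1$ to $y$. One of these two integers is $b=\pm2^pq$, which both $R_q$ and $R_{2q}$ leave fixed. The rounded value at $y-1$ is thus at most $b$, and that at $y$ is at least $b$. This proves monotonicity. The other claims follow from Lemmas 5 and 6. ∎

### 4.5 Running

Let $C=\sum_ic_i$. For each event, the graph does the following.

1. Find the leaves $a_i$ as in Section 3.1.
2. Compute (9) with two prefix sums.
3. Write down the tables of the $f_i$. Append identity maps until the number of tables is a power of two.
4. In each of $\lceil\log_2T\rceil$ rounds, compose neighbouring pairs of tables by Lemma 4.
5. Evaluate the remaining table at $s_0$, and pack the result into its IEEE bit pattern.

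*Proof of Theorem 2.* **Correctness.** By Lemma 4, the last table represents $f_T\circ\dots\circ f_1$. By Lemma 7, its value at $s_0$ is $s_T$. Under round-to-nearest a sum is $-0$ only if both operands are, so a zero result is packed as $+0$.

**Cost.** Conversion consists of translating the thresholds and leaves, finding the unit and $S$, and emitting the steps above. This takes $O(N)$ operations. Step 1 takes $O(D)$ array steps and $O(TD)$ work.

For step 3, index the intervals of $\kappa_{a_i}$ by $\operatorname{sign}(y)\log_2(\kappa_{a_i}(y)/q_{\rm lo})$. The difference of the indices at the two ends of $W_i$ is $c_i$. Prefix sums and a scatter allocate the $T+C$ pieces, and each piece's spacing, cut and record follow from its index. Steps 2, 3 and 5 therefore take $O(1)$ array steps and $O(T+C)$ work.

Round $h$ of step 4 handles $O(T/2^h)$ pairs and exactly $C$ cuts. Summing the cost in Lemma 4 over the rounds gives the stated work. Lemma 7 gives $C\le2(p+2)T$.

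**Word length.** We must also bound the pieces that the event never visits. Every retained spacing is at most $q(2S)$. Each staircase of $f_i$ therefore moves its argument by at most $|a_i|+2^{1-p}S$. As $T\le2^{p-1}$, any composite over consecutive trees moves its argument by at most $2S$, and by (3) so does its inverse $F^-$.

Every cut is the pull-back of a point in some $W_i$, so it has magnitude at most $4S$. By (4) and (7), all record entries are $O(S)$, and hence so are the intermediate results in (5)–(8). Including array indices, a word length
$$w=\log_2(S+N+pT)+O(1)$$
avoids all overflow, apart from the fixed width needed for the input and output patterns. The output is thus independent of how a runtime schedules or groups its integer operations. ∎

### 4.6 Validation

The graph can also check its sum on each event. Keep the tables from every round and descend the composition tree. A block passes its incoming sum to its first half, and the image of that sum under the first half's table to its second half. This recovers all the $s_i$ in another $\lceil\log_2T\rceil$ rounds.

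The $T$ equations (1) can then be tested simultaneously using (2). If all hold, induction shows that $s_T$ is the serial sum of the selected leaves, even if the code that built the tables is not trusted.

## 5 Converting neural networks to ONNX

### 5.1 Background

Network libraries often split a sum across vector lanes, so their order of summation is a general binary tree. The heavy-path decomposition [17] reduces this case to the previous one.

**Corollary 8.** *Fix any parenthesisation of a sum of $n$ floats, where $2\le n\le2^{p-1}$. Whenever it does not overflow, its rounded value can be computed exactly in $O(\log^2n)$ array steps and $O(pn\log n\log(pn))$ work.*

*Proof.* Join each internal node to its child with more terms, breaking ties arbitrarily. This divides the tree into paths. Rounded addition is commutative, so each path is a sum of the form (1), whose addends are the values of the subtrees hanging from it.

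Each such subtree has at most half as many terms as the top of the path. In phase $k$, evaluate together all paths whose top has between $2^k$ and $2^{k+1}-1$ terms. Their addends are known from earlier phases. There are at most $\log_2n$ phases of $O(\log n)$ array steps, and the paths contain $n-1$ additions in total.

Take the smallest subnormal as unit. By (F1), a subtree's value is at most twice the sum of the magnitudes of its terms. So $S$ may be taken as $2n$ times the largest finite float, since the integer construction itself needs no upper exponent limit. The result is $-0$ exactly when every term is $-0$, which is tested separately. ∎

### 5.2 Running

Consider a dense ReLU network whose source rounds each product and then adds in a known order. The products and ReLUs are emulated elementwise in integers [14], and each neuron's sum is given by Corollary 8. By induction over the layers, the output is bit-identical for every finite input on which the source does not overflow. Fused multiply-add kernels and library activations such as `tanh` are not covered.

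## 6 Resource requirements

### 6.1 Conversion

The converted forest stores a fixed number of integers per node. Tables are built during inference and add nothing to the file.

### 6.2 Inference

Table 1 compares the summation stage with the alternatives.

*Table 1: Methods for summing $T$ leaves. The entries are analytical.*

| Method | Equals the original on all events | Dependent stages | Work |
|---|---|---|---|
| `TreeEnsemble` [1, 2] | Not guaranteed | Set by the runtime | $O(T)$ |
| Order-independent sums [6–9] | No | One reduction | $O(T)$ |
| Serial replay | Yes | $T$ | $O(T)$ |
| Iterated correction [3] | Yes | Depends on the data | $O(T)$ per iteration |
| Theorem 2 | Yes | $\lceil\log_2T\rceil$ rounds | $O(T+C\log T\log(C+2))$ |

The array steps hide no serial loop. Prefix sums and sorts of $n$ entries take $O(\log n)$ parallel time, with $O(n)$ and $O(n\log n)$ work respectively [4, 18]. The whole sum therefore has parallel depth $O(\log T\log(pT))$ in word operations.

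A tree contributes nothing to $C$ unless $|x_i|$ lies within $\Delta_i$ of a power of two. It contributes at most one cut if $|x_i|\ge3\Delta_i$, because the ends of its window then differ by at most a factor of two. The work of the sum is linear whenever $C=O(T/\log^2T)$.

The construction always does more work than serial replay, by a factor of $O(p\log T\log(pT))$ at worst. On a single core, the loop of Section 3 remains the natural choice. Whether the shallow graph is faster on a given runtime can only be settled by measurement.

## 7 Summary

A boosted forest can be preserved in ONNX with no deviation from its original raw score, for every event, relying only on correct integer operators. Short order-free accumulators cannot achieve this in general, but $\lceil\log_2T\rceil$ rounds of table composition always do. Two facts make this possible: any chain of roundings with known spacings is described by four integers, and the number of cases for the unknown spacings grows additively under composition.

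The same method covers dense ReLU networks with a known summation order. An implementation, and extensions to fused operations and library activation functions, remain to be done.

## Appendix A: A four-tree example

Take $p=4$, $s_0=28$ and leaves $1,3,2,1$. The spacing is 2 on $[16,32)$ and 4 on $[32,64)$. The serial sums are $28,32,32,32$, whereas the exact total 35 would round to 36.

The windows are $\{29\}$, $[28,36]$, $[26,42]$ and $[22,48]$. Hence $f_1$ has no cut, while $f_2$, $f_3$ and $f_4$ switch from spacing 2 to spacing 4 at $s=29$, $30$ and $31$ respectively. Thus $C=3$.

After the first round, $f_2\circ f_1$ has the cut 29, and $f_4\circ f_3$ has the cuts 29 and 30. In the second round the latter two both pull back to 26, so the final table has cuts $26,26,29$.

The starting value 28 selects the piece with spacings $2,2,4,4$, whose record is $(4,8,-2,6)$. Equation (6) gives
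$$8+4\max\big(2\lfloor30/8\rfloor,\ 2\lfloor22/8\rfloor+1\big)=32,$$
which is the serial result.
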